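# Conformal data from finite-size tensor-network flow with error smaller than any power of the bond dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that finite-size tensor-network flow converges for the critical two-dimensional Ising and three-state clock models, and we give an estimator that overcomes the power-law accuracy associated with the crossover scale. For both models, the higher-order tensor renormalization group (HOTRG) with bond dimension $D$ reproduces the transfer matrix with relative error $D^{-1/3}$ at all sizes up to a power of $D$. At sizes polylogarithmic in $D$, its error decays faster than any power. For the Ising model, extrapolation from these small sizes gives the central charge and every scaling dimension up to $k$ with error $e^{-k}$, where $k$ is of order $(\ln D/\ln\ln D)^2$. Spins and degeneracies are recovered exactly, and the cost is polynomial in $D$. This range of scaling dimensions is optimal up to a factor of order $(\ln\ln D)^2$.

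## I. Introduction

The transfer-matrix spectrum of a critical lattice model encodes its conformal field theory (CFT) [1], and tensor-network renormalization gives access to that spectrum at large widths [2,3]. Two errors compete in such a calculation. Finite-size corrections decrease with the width, while truncation errors grow with it.

Chan and Chen [4] recently proposed to read off the conformal data at the crossover between the two errors. With HOTRG at $D=100$, they resolved the Ising tower up to dimension $7\frac18$ and the three-state clock tower up to $4\frac45$. Their window of validity is identified numerically. The length imposed by truncation is observed to grow as a power of $D$ [5], so an estimate at a single size has an error that is a power of $1/D$. Recent work extends the window in loop renormalization by correcting the tensors during the flow [6]. Finite-size extrapolation is also well established [7], and has been combined with matrix product states [8].

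Rigorous results have addressed different questions. These include tensor renormalization near noncritical fixed points [9], matrix product approximations of continuum CFTs [10], and the existence of efficient tensor networks for critical free fermions [11]. We know of no earlier error bound for conformal data computed by HOTRG.

Here we prove that the window of Ref. [4] exists and grows at least as a power of $D$. We then show that it is asymptotically better to work far below the crossover. Our main result is that the Ising conformal data can be obtained there with error $\exp[-\gamma(\ln D/\ln\ln D)^2]$, for a portion of the tower that is nearly as large as the matrix size permits. The results are asymptotic in $D$, assume exact arithmetic, and involve no numerical calculations.

Section II fixes the notation, and Sec. III specifies the algorithm. Section IV states and proves the results. Two estimates on exact block tensors are derived in the appendices.

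## II. Transfer matrix formalism

Consider the square-lattice Potts model with bond weight $e^{\beta\delta_{ss'}}$ at $\beta_c=\ln(1+\sqrt q)$. The case $q=2$ is the Ising model, and $q=3$ is the three-state clock model. Let $W$ be the positive square root of the bond matrix. At the center of each unit cell we place the tensor

$$\mathbf T_{ijkl}=\sum_s W_{si}W_{sj}W_{sk}W_{sl}.$$

A periodic row of $N$ tensors gives a positive transfer matrix $\mathcal T$. It commutes with the one-site shift $\mathcal T_P$ and with the $\mathbb Z_q$ symmetry, whose charge we call $Q$.

Fix a stacking number $n\ge2$ and take $N=nL$. We write the eigenvalues of $\mathcal T^L\mathcal T_P$ as $\exp(-LE_i+2\pi iS_i/N)$, where $E_0$ is the lowest energy, and define

$$X_i(N)=\frac{N(E_i-E_0)}{2\pi},\qquad y(N)=-\frac{6E_0}{\pi N}. \tag{1}$$

CFT predicts that $X_i$ tends to a scaling dimension $\Delta$, that $S_i$ is the conformal spin, and that $y=\text{const}+cN^{-2}+\cdots$, where $c$ is the central charge.

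Below, $C$ and $\gamma$ are large and small positive constants. They depend only on $q$ and $n$ and may change from line to line. We write $\|\cdot\|$ for the Frobenius norm and $\circ$ for contraction. Cauchy–Schwarz gives $\|A\circ B\|\le\|A\|\|B\|$.

## III. Tensor network methods

Extrapolation needs closely spaced sizes, so we formulate HOTRG [3] for arbitrary $L$.

Halve the interval $[0,L]$ a total of $\lfloor\log_2L\rfloor$ times, using the rule $\ell\to(\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$. Doing so in both directions divides the square into *stage-0 blocks* with sides 1 or 2, which are contracted exactly. Each later stage undoes one halving, alternately in $x$ and $y$, by merging pairs of blocks. At a given stage, the widths take at most two consecutive values, as do the heights. All aspect ratios are at most 4.

A merger produces two opposite legs of dimension at most $D^2$. We regard a block tensor as a map from its left and lower legs to its right and upper legs. For each length of merged leg, we proceed as follows.

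1. Form the reduced density matrices of the merged legs of that length, each normalized to unit trace. There are at most four, from two block shapes and two sides.
2. Keep the $D$ leading eigenvectors of their sum, chosen with definite charge.
3. Apply the resulting isometry to all these legs.

For $L=2^j$ this is ordinary HOTRG, with the density matrices of the two opposite legs added. A run costs $O(D^7\ln 2L)$ operations.

As in Ref. [4], we contract $n$ copies of the final tensor in a ring to obtain $\widetilde{\mathcal T}$, which has dimension at most $D^n$. Let $V$ be the accumulated isometry into the space of $N$ microscopic indices. The renormalized shift is $\widetilde{\mathcal T}_P=V^\dagger\mathcal T_PV$. The eigenvalues of $\widetilde{\mathcal T}\widetilde{\mathcal T}_P$ define $\widetilde E_i$, $\widetilde S_i$, $\widetilde X_i$ and $\widetilde y$ as in Sec. II. We measure the truncation error by

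$$\eta=\frac{\|V\widetilde{\mathcal T}V^\dagger-\mathcal T^L\|}{\|\mathcal T^L\|_{\rm op}}.$$

The new estimator has one integer parameter $k$. It uses the sizes

$$L_j=k(k+j),\qquad N_j=nL_j,\qquad j=0,\dots,k. \tag{2}$$

At each size and in each charge sector, take the levels below $k+\frac12$ and split them into groups at gaps larger than $\frac12$. Match the groups at different sizes by their order. Following Ref. [4], subdivide each group by rounded spin, and let $\overline X(N_j)$ be the average over a subgroup. Define

$$\widehat\Delta=\sum_{j=0}^k w_j\overline X(N_j),\qquad \widehat c=-\sum_{j=0}^k w_j\Big(\sum_{i\ne j}N_i^2\Big)\widetilde y(N_j),\qquad w_j=\prod_{i\ne j}\frac{N_j^2}{N_j^2-N_i^2}. \tag{3}$$

These are, respectively, the value and the slope at $z=0$ of the interpolating polynomials in $z=N^{-2}$. The estimator uses the form of the finite-size corrections, but none of their coefficients.

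## IV. Analytical results

**Theorem 1.** *Let $q\in\{2,3\}$ and $n\ge2$. There are $\kappa,\gamma>0$ such that, for all sufficiently large $D$,*

$$\eta\le D^{-1/3}\qquad\text{if }L\le D^\kappa, \tag{4}$$

$$\eta\le\exp\Big[-\gamma\Big(\frac{\ln D}{\ln 2L}\Big)^2\Big]\qquad\text{if }(\ln2L)^2\le\gamma\ln D. \tag{5}$$

*Suppose also that $\Delta\ge0$ and $\zeta:=\eta e^{6\pi\Delta/n}\le\gamma$. Then each charge sector has a one-to-one pairing of exact and computed levels that includes every level of either kind up to $\Delta$. It satisfies*

$$|\widetilde X-X|\le C\zeta,\qquad |\widetilde S-S|\le CN\zeta,\qquad L|\widetilde E_0-E_0|\le C\eta, \tag{6}$$

*where spins are compared modulo $N$.*

**Theorem 2.** *Let $q=2$ and $n\ge2$. There is $\gamma>0$ such that the following holds for all sufficiently large $D$, with*

$$k=\Big\lfloor\gamma\Big(\frac{\ln D}{\ln\ln D}\Big)^2\Big\rfloor.$$

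*The subgroups of Sec. III correspond exactly to the Ising CFT multiplets $(Q,\Delta,S)$ with $\Delta<k+\frac12$, and have the correct degeneracies. For all of them,*

$$|\widehat\Delta-\Delta|\le e^{-k},\qquad\text{and moreover}\qquad|\widehat c-\tfrac12|\le e^{-k}.$$

*The number of operations is polynomial in $D$.*

### A. Truncation error

We begin with two properties of the exact tensors. Consider a polygon $\Omega$, possibly with a hole, that has vertices in $\mathbb Z^2$ and at most eight sides, each horizontal, vertical or diagonal. Call it *thick* if, for any two parallel sides on different lines, the shorter side is at most 32 times as long as the distance between the lines.

Let $A_\Omega$ be the exact contraction of the network in $\Omega$. A diagonal side splits a site tensor into two halves $W_{si}W_{sj}$, leaving the spin $s$ as an open index.

**Lemma 1.** *There is a constant $f$ with the following property. Divide each site tensor by $e^f$ and each half by $e^{f/2}$. Then every thick polygon in $[0,L]^2$ satisfies*

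$$M^{-1}\le\|A_\Omega\|\le M,\qquad M:=(2L)^C.$$

*Also, $|\ln\operatorname{Tr}\mathcal T^{jL}|\le C$ for $j=2,4$.*

This is a weak form of the Cardy–Peschel corner law [12]. Appendix A derives it from the near-critical estimates of Duminil-Copin and Manolescu [13]. We use this normalization from now on. It affects neither the isometries nor the estimators.

**Lemma 2.** *Let $R\subset[0,L]^2$ be a lattice rectangle of aspect ratio at most 4. Regard $A_R$ as a matrix from one side to the other three, with singular values $\sigma_1\ge\sigma_2\ge\cdots$. For $d\ge q^{12}$ and every integer $m\ge2$,*

$$\Big(\sum_{i>d}\sigma_i^2\Big)^{1/2}\le\min\Big\{M^2d^{-1/2},\ d^{-(m-1)/2}e^{Cm^2(\ln2L)^2}\Big\}. \tag{7}$$

The proof is in Appendix B. Set $d=\lfloor D/4\rfloor$, and let $\tau$ be the largest value of the left side of (7) over all blocks and sides.

#### 1. Stability of the flow

HOTRG truncates tensors that already contain errors. Estimating these errors one stage at a time would lose a power of $L$ at every stage. The next lemma loses such a power only once. The reason is that projections on external legs do not increase singular values, while projections on internal bonds contribute only at second order.

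Let $\widehat A_R$ be the computed tensor of a block $R$, expanded back to microscopic indices by the isometries.

**Lemma 3.** *Put $K=8L^2M^3$. If $17K^3\tau\le1$, then $\|\widehat A_R-A_R\|\le3K\tau$ for every block $R$.*

*Proof.* First, if $R'\subsetneq R$ are blocks, then $R\setminus R'$ is thick. Indeed, a nonzero gap between a side of $R'$ and the corresponding side of $R$ contains a full row or column of blocks from the stage of $R'$. The gap is therefore at least one eighth of the longest side of $R'$.

Write $R_1,R_2$ for the two blocks merged into $R$. Suppose that tensors $Y_R$ agree with $A_R$ at stage 0 and obey $Y_R=Y_{R_1}\circ Y_{R_2}+J_R$. Expanding recursively gives

$$Y_R-A_R=\sum_{R'\subseteq R}A_{R\setminus R'}\circ\Big[(Y-A)_{R'_1}\circ(Y-A)_{R'_2}+J_{R'}\Big]. \tag{8}$$

The sum runs over fewer than $L^2$ blocks of positive stage, with $A_\emptyset=1$. By Lemma 1, each bracket is amplified by at most $M$.

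Each side of a block carries the orthogonal projector $\Pi$ onto its retained subspace. Define auxiliary tensors by $B_R=A_R$ at stage 0 and

$$B_R=B_{R_1}\,\Pi\,B_{R_2},$$

where $\Pi$ acts on the shared side. The retained subspaces are nested. By induction, $\widehat A_R$ is therefore $B_R$ with its four side projectors applied. Likewise, the tensor before truncation, $\widehat A'_R=\widehat A_{R_1}\circ\widehat A_{R_2}$, is $B_R$ with the side projectors of the previous stage applied.

Let $a_j$ and $b_j$ be the maxima of $\|\widehat A_R-A_R\|$ and $\|B_R-A_R\|$ over blocks of stage at most $j$. We prove by induction that

$$b_j\le\tau,\qquad a_j\le3K\tau.$$

Both quantities vanish at stage 0. Assume the bounds at stage $j-1$.

For $Y=B$, the source in (8) is $J_R=-B_{R_1}(1-\Pi)B_{R_2}$. The projector $1-\Pi$ annihilates both $\widehat A_{R_1}$ and $\widehat A_{R_2}$ on the shared side. Hence $\|J_R\|\le(a_{j-1}+b_{j-1})^2$, and

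$$b_j\le K\big[b_{j-1}^2+(a_{j-1}+b_{j-1})^2\big]\le17K^3\tau^2\le\tau.$$

For $Y=\widehat A$, the source is $J_R=\widehat A_R-\widehat A'_R$. We have

$$\|\widehat A'_R-A_R\|\le2Ma_{j-1}+a_{j-1}^2\le\frac1{2M},$$

so $\|\widehat A'_R\|$ lies between $1/(2M)$ and $2M$. Side projections do not increase singular values. On any leg, the distance of $\widehat A'_R$ from rank $d$ is thus at most that of $B_R$, which is at most $\tau+b_j$.

Now consider the span of the $d$ leading eigenvectors of each of the density matrices used for one isometry. It has dimension at most $D$, and its total normalized discarded weight is at most $4\cdot4M^2(\tau+b_j)^2$. The algorithm minimizes this weight over subspaces of dimension $D$. Multiplying by $\|\widehat A'_R\|^2\le4M^2$ gives

$$\|J_R\|\le8M^2(\tau+b_j).$$

Equation (8) now yields

$$a_j\le K(a_{j-1}^2+\tau+b_j)\le K(9K^2\tau^2+2\tau)\le3K\tau.\qquad\square$$

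#### 2. Proof of Theorem 1

Lemma 1 gives

$$\|\mathcal T^L\|\le C,\qquad\|\mathcal T^L\|_{\rm op}^2\ge\frac{\operatorname{Tr}\mathcal T^{4L}}{\operatorname{Tr}\mathcal T^{2L}}\ge\gamma.$$

Replace the $n$ tensors of the ring one at a time. Whenever Lemma 3 applies, we obtain

$$\eta\le Cn(2M)^{n-1}K\tau\le(2L)^C\tau.$$

The first bound in (7) gives $\tau\le(2L)^CD^{-1/2}$. For small enough $\kappa$, this verifies the hypothesis of Lemma 3 and proves (4).

In the second bound of (7), take $m=\lfloor\ln d/(8C\ln^22L)\rfloor$, with the constant $C$ appearing there. This is at least 2 in the range of (5), provided $\gamma$ is small. It gives

$$\tau\le d^{-m/8}\le\exp[-\gamma'(\ln D/\ln2L)^2]$$

for a fixed $\gamma'>0$. In that range, $(\ln D/\ln2L)^2\ge\gamma^{-2}(\ln2L)^2$. For small $\gamma$, the bound on $\tau$ therefore absorbs every factor $(2L)^C$. This verifies the hypothesis of Lemma 3 and proves (5).

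It remains to compare the spectra. The nonzero eigenvalues of $\widetilde{\mathcal T}\widetilde{\mathcal T}_P$ are those of $V\widetilde{\mathcal T}V^\dagger\mathcal T_P$. After division by $\|\mathcal T^L\|_{\rm op}$, this is a perturbation of size $\eta$ of the normal matrix

$$U=\mathcal T^L\mathcal T_P/\|\mathcal T^L\|_{\rm op}.$$

The eigenvalues of $U$ have moduli $e^{-2\pi X_i/n}$, and $\|U\|\le C$.

Work in one charge sector, and draw disks of radius $\eta$ about the eigenvalues of $U$. By the Bauer–Fike theorem [14], the spectrum stays in their union as the perturbation is switched on linearly. By continuity, each connected component contains equally many exact and computed eigenvalues.

Put $\theta=e^{-2\pi\Delta/n}$. At most $C\theta^{-2}$ centers have modulus at least $\theta/4$. Any chain of the corresponding disks has diameter at most $C\eta\theta^{-2}=C\zeta\theta$. For small $\zeta$, a chain that starts at modulus at least $\theta/2$ cannot touch a disk with center below $\theta/4$. The same diameter bound thus holds for its whole component.

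Pairing the eigenvalues within these components gives relative errors at most $C\zeta$. The case $\theta=1$ shows that the largest computed modulus is $1+O(\eta)$. In particular, the pairing includes every computed level up to $\Delta$. Taking logarithms proves (6). $\square$

### B. Ising model

We now prove the part of Theorem 2 that concerns the tower. Define

$$g(x)=\operatorname{arcsinh}(\sin x),\qquad G_\alpha(N)=\sum_{r=0}^{N-1}g\Big(\frac{\pi(r+\alpha)}N\Big).$$

The exact solution [15] labels the levels by sets $F$ of modes $r\in(-N/2,N/2]$. For $Q=0$, the modes are half-integers and $|F|$ is even. For $Q=1$, $F$ is any set of nonzero integers. The spectrum is

$$X_F(N)=\frac{QN}{2\pi}(G_{1/2}-G_0)+\frac N\pi\sum_{r\in F}g\Big(\frac{\pi|r|}N\Big),\qquad S_F=\sum_{r\in F}r, \tag{9}$$

and $-E_0=\text{const}\cdot N+G_{1/2}$. With no upper bound on $|r|$, the same sets label the Ising CFT states, whose dimensions are $\Delta_F=Q/8+\sum_{r\in F}|r|$.

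All-order expansions of these quantities are known [16]. We need their remainders uniformly in the order. The function $g$ is odd and obeys $g(\pi-x)=g(x)$. It is analytic and bounded for $|\operatorname{Im}x|\le\frac12$, because $|\operatorname{Im}\sin x|<1$ there. Thus $|g^{(m)}|\le C2^mm!$ on the real axis.

Apply the Euler–Maclaurin formula at order $2k+1$. The periodic Bernoulli functions satisfy $|\overline B_m|\le4\,m!/(2\pi)^m$, so

$$G_\alpha=\frac N\pi\int_0^\pi g-2\sum_{i=1}^k\frac{B_{2i}(\alpha)\,g^{(2i-1)}(0)}{(2i)!}\Big(\frac\pi N\Big)^{2i-1}+\mathcal R,\qquad|\mathcal R|\le N\Big(\frac{Ck}N\Big)^{2k+1}. \tag{10}$$

The $i=1$ term equals $\pi/(12N)$ for $\alpha=\frac12$ and $-\pi/(6N)$ for $\alpha=0$. The first term of (9) is therefore $Q/8+O(N^{-2})$.

Take $k$ large, so that the widths (2) lie in $[nk^2,2nk^2]$.

*Identification of the multiplets.* Concavity gives $g(x)\ge x/2$ on $[0,\pi/2]$. Every exact level with $X_F\le k+2$ consequently has $\sum|r|\le2k+4$. For all sets $F$ obeying this last bound,

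$$|X_F-\Delta_F|\le Ck^3/N^2\le C/k,\qquad|S_F|<N/2.$$

For $k\le(\ln D)^2$, we have $\ln2L_j\le5\ln\ln D$. Equation (5) then gives $\eta\le\exp[-\gamma_1(\ln D/\ln\ln D)^2]$, with $\gamma_1$ independent of $k$. Choose the constant in Theorem 2 to be at most $\gamma_1/20$. Then $\eta\le e^{-20k}$.

Apply (6) with $\Delta=k+1$. Since $6\pi/n<10$, the errors in levels and spins are at most $e^{-10k}$. In each sector the CFT dimensions lie in $Q/8+\mathbb Z$. Splitting at gaps and rounding the spins therefore recovers exactly the CFT multiplets. Each $\overline X(N_j)$ is within $e^{-10k}$ of the average of $X_F(N_j)$ over a collection of sets $F$ that does not depend on $j$. Level crossings inside a multiplet do not affect this average.

*Extrapolation.* Expand the even function $g(x)/x$ in (9) through order $x^{2k}$. The total remainder is at most $Ck(Ck/N)^{2k+2}$. Together with (10), this gives a polynomial $P_F$ of degree at most $k$ such that

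$$P_F(0)=\Delta_F,\qquad|X_F(N_j)-P_F(N_j^{-2})|\le k^{-k}.$$

The weights in (3) satisfy

$$|w_j|=\prod_{i\ne j}\frac{(k+j)^2}{|j-i|(2k+i+j)}\le\frac{(2k)^k}{j!\,(k-j)!},\qquad\sum_j|w_j|\le\frac{(4k)^k}{k!}\le(4e)^k. \tag{11}$$

Interpolation is exact on $P_F$. Hence

$$|\widehat\Delta-\Delta|\le(4e)^k\big(k^{-k}+e^{-10k}\big)\le e^{-k}.$$

The calculation consists of $k+1$ HOTRG runs and $k+1$ diagonalizations of matrices of dimension at most $D^n$. Its cost is polynomial in $D$. $\square$

The range of dimensions cannot be much improved. The subsets of $\{1,\dots,s\}$ give $2^s$ states with $Q=1$ and $\Delta\le\frac18+s(s+1)/2$. A matrix of dimension $D^n$ cannot contain all of them if $s>n\log_2D$. No analysis of its spectrum can therefore resolve the complete tower beyond $\Delta=O((\ln D)^2)$.

For comparison, Eq. (9) gives $X=1-\pi^2/(12N^2)+O(N^{-4})$ for the energy operator. Even without truncation, an estimate at a single width would need $N$ of order $e^{k/2}$ to match Theorem 2. This exceeds every power of $D$, and so lies beyond the crossover lengths observed in Ref. [5].

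### C. 3-state clock model

Theorem 1 holds unconditionally for this model. Take $L=\lfloor D^\kappa\rfloor$, decreasing $\kappa$ if necessary. Equations (4) and (6) show that every level up to $\gamma\ln D$ is within $D^{-1/4}$ of its exact finite-size value, and that rounding gives its exact spin. At polylogarithmic sizes, the errors decay faster than every power of $D$.

Passing to infinite width requires information about the exact spectrum that we do not prove. Suppose a fixed isolated multiplet has an average with an expansion in $z=N^{-\omega}$. Suppose also that, for some $s$, the remainder after degree $k$ is at most $(Ck^sz)^{k+1}$. Conformal perturbation theory suggests $\omega=2/5$.

Under this assumption, use the sizes $L_j=k^t(k+j)$, with a fixed integer $t$ such that $\omega(t+1)>s$. Each factor in the interpolation weights is at most $Ck/|i-j|$, so $\sum_j|w_j|\le C^k$. The remainder is smaller than any exponential in $k$, and $\ln L_j=O(\ln\ln D)$. The preceding proof then gives the accuracy of Theorem 2 for that multiplet, with a smaller $\gamma$.

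### D. Central charge estimator

We complete the proof of Theorem 2. By (10), $y(N_j)$ is within $k^{-k}$ of a polynomial in $N_j^{-2}$ of degree at most $k$. Its linear coefficient is

$$\frac6\pi\cdot\frac\pi{12}=\frac12.$$

Equation (6) gives $|\widetilde y-y|\le Ce^{-20k}$. By (11), the absolute values of the weights defining $\widehat c$ sum to at most $k(2nk^2)^2(4e)^k$. Therefore

$$|\widehat c-\tfrac12|\le Ck^5(4e)^k\big(k^{-k}+e^{-20k}\big)\le e^{-k}.\qquad\square$$

## V. Summary and outlook

HOTRG has a finite-size window that grows at least as a power of $D$ for both benchmark models of Ref. [4]. Deep inside this window, the truncation error is small enough to permit extrapolation of growing order. For the Ising model, this gives conformal data with superpolynomial accuracy over a nearly optimal range of dimensions.

Equation (6) guarantees levels up to about $(n/6\pi)\ln(1/\eta)$. This is consistent with the observation in Ref. [4] that stacking postpones the collapse of high levels more effectively than increasing $D$.

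We have not evaluated the constants, and we make no claim about the gain at $D=100$. The exponent $\kappa$ is not optimized, and the infinite-width statement for the clock model is conditional. The proof of Theorem 1 uses criticality only through Lemma 1, so establishing that lemma for other reflection-symmetric models would extend the theorem to them.

## Appendix A: Norms of exact block tensors

We use standard properties of the random-cluster measure $\phi$ with $p=1-e^{-\beta}$ [17]. Let $\Lambda_r=[-r,r]^2$, and let $e$ be an edge at the origin. The mixing rate is the difference between the wired and free probabilities,

$$\mu_p(r)=\phi^1_{\Lambda_r,p}(e\text{ open})-\phi^0_{\Lambda_r,p}(e\text{ open}).$$

Write $\mu_c=\mu_{p_c}$, and let $\ell_p$ be the characteristic length of Ref. [13]. The following facts hold uniformly for $1/10\le p<p_c$.

1. $\mu_p(r)\le C\mu_c(r)$ for $r\le\ell_p$ [13, Theorem 1.6(iii)].
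2. $r^2\mu_c(r)\le CR^2\mu_c(R)$ for $r\le R$ [13, Theorem 1.6(ii) and Proposition 1.8].
3. $(p_c-p)\,\ell_p^2\,\mu_c(\ell_p)\le C$, by the generalized Kesten relation [13, Sec. 1.4].
4. $\phi^1_{\Lambda_{2r},p}(\Lambda_r\leftrightarrow\partial\Lambda_{2r})\le e^{-\gamma r/\ell_p}$ for $r\ge\ell_p$. This follows from [13, Proposition 2.13], as recorded in [18, Sec. 2.2].

We first show that

$$\int_0^{p_c}\frac{\mu_p(r)}{p(1-p)}\,dp\le\frac C{r^2}. \tag{A1}$$

Couple the free and wired measures monotonically, revealing the boundary cluster of the wired configuration outside $\Lambda_s$, where $s<r$. If the cluster does not reach $\Lambda_s$, the configurations can be made to agree there. Otherwise, both conditional laws lie between the free and wired laws of $\Lambda_s$. Hence

$$\mu_p(r)\le\mu_p(s)\,\phi^1_{\Lambda_r,p}(\Lambda_s\leftrightarrow\partial\Lambda_r). \tag{A2}$$

The same coupling and domination by Bernoulli percolation give $\mu_p(r)\le(4p)^r$. This handles $p\le1/10$.

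For the remaining $p$, facts 2 and 3 show that the set $\{p:\ell_p\ge s\}$ has length at most $C/(s^2\mu_c(s))$. By fact 1, the range $\ell_p\ge r$ contributes at most $C/r^2$ to (A1).

For dyadic $s<r$, consider the range $s\le\ell_p<2s$. There, (A2) and facts 1 and 4 give $\mu_p(r)\le C\mu_c(s)e^{-\gamma r/s}$. This range contributes at most $Cs^{-2}e^{-\gamma r/s}$. Summing over $s$ proves (A1).

Now let $G$ be a finite four-regular graph, with loops and multiple edges allowed. Its Potts partition function obeys

$$\ln Z_G=|V(G)|\ln q+\sum_e\int_0^{p_c}\frac{\phi_{G,p}(e\text{ open})}{p(1-p)}\,dp.$$

Define $f$ as $\ln q$ plus twice the corresponding edge integral on $\mathbb Z^2$. Let $r_e$ be the largest radius of a copy of $\Lambda_r$ in $G$ centered at an endpoint of $e$, and set $r_e=0$ if there is none. By comparison of boundary conditions, the edge probabilities on $G$ and on $\mathbb Z^2$ differ by at most $\mu_p(r_e)$ when $r_e\ge1$. They always differ by at most $p$. Thus

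$$\big|\ln Z_G-f|V(G)|\big|\le C\sum_e(1+r_e)^{-2}. \tag{A3}$$

On an $nL\times jL$ torus with $j=2,4$, we have $r_e\ge L-1$. This proves the trace bounds in Lemma 1.

Before normalization, $\|A_\Omega\|^2$ equals $Z_G$, where $G$ consists of two copies of $\Omega$ glued along the boundary. This graph is four-regular and has $2\,\mathrm{area}(\Omega)$ vertices.

Suppose a disk of radius $\rho$ centered in $\Omega$ meets two sides. We claim that a polygon vertex lies within $65\rho$ of its center.

- If the sides are not parallel, their lines intersect within $3\rho$. Since the sides do not cross, one of them ends within that distance.
- If they are collinear, the disk contains an endpoint.
- Otherwise, their lines are at most $2\rho$ apart, and thickness bounds the length of one side by $64\rho$.

Consequently, at distance $t$ from the polygon vertices, a disk of radius $t/100$ meets at most one side. Reflection in that side preserves the lattice, so the disk unfolds to a piece of $\mathbb Z^2$ in $G$. This gives $1+r_e\ge\gamma(1+t)$.

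There are $O(1+t)$ edges at distances between $t$ and $t+1$. The sum in (A3) is therefore at most $C\ln2L$, which proves Lemma 1. $\square$

## Appendix B: Singular values of exact block tensors

If $A=F_m\cdots F_1$, Horn's product inequality [14] and the arithmetic–geometric mean inequality give $\sigma_i(A)\le i^{-m/2}\prod_t\|F_t\|$. For $m\ge2$, summation yields

$$\Big(\sum_{i>d}\sigma_i(A)^2\Big)^{1/2}\le d^{-(m-1)/2}\prod_t\|F_t\|. \tag{B1}$$

Take $R=[0,w]\times[0,h]$, with its bottom side as the input. We construct two factorizations.

*Two factors.* If $\min(w,h)<4$, the rank is at most $q^{12}$. Otherwise, set $t=\lfloor\min(w,h)/4\rfloor$ and cut out the trapezoid with vertices $(0,0)$, $(w,0)$, $(w-t,t)$ and $(t,t)$. Both it and its complement are thick, and it contains all the input indices. Lemma 1 and (B1) give the first bound in (7).

*Many factors.* For $x\in R$, let $s_0(x)$ be the distance to the bottom side and $s_1(x)$ the distance to the other three sides. Put

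$$\rho=s_0+s_1,\qquad u=s_0/\rho.$$

Both distances are 1-Lipschitz, so

$$|u(x)-u(x')|\le|x-x'|/\rho(x). \tag{B2}$$

Also, $\rho(x)\ge\gamma\,r(x)$, where $r(x)$ is the distance to the nearer bottom corner.

Subdivide $R$ by repeatedly halving the longer side. Stop when a rectangle with center $x$ has diameter less than $\rho(x)/m$, and call it a *regular tile*. Also stop at a single cell, and call it *exceptional* if it is not regular. All aspect ratios remain at most 4.

A rectangle with longest side in $[s,2s)$ is split only if it lies within $Cms$ of a bottom corner. Such rectangles have area at least $s^2/4$. They overlap boundedly, because each split reduces the area by a factor of at least $3/2$. There are therefore $O(m^2)$ splits per dyadic scale, and $O(m^2\ln2L)$ tiles in total.

Assign the tile centered at $x$ to layer $\lceil mu(x)\rceil\in\{1,\dots,m\}$. Regard input indices as starting at layer 0 and output indices as ending at layer $m+1$. Let $F_t$ be the contraction of the tiles in layer $t$, tensored with the identity on every index that skips that layer. Then $A_R=F_m\cdots F_1$. Lemma 1 gives

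$$\prod_t\|F_t\|\le M^{Cm^2\ln2L}\,q^{I/2}, \tag{B3}$$

where $I$ is the total number of skips.

Each index sits at a point $x'$ on the boundary of one or two tiles. The number of layers it skips is at most the sum of $m|u(x)-u(x')|$ over the centers $x$ of those tiles. This includes open indices, since $u=0$ on the bottom and $u=1$ on the other sides.

By (B2), a regular tile contributes less than $\frac12$ to this sum. An index attached only to regular tiles thus skips no layer. An exceptional cell has $\rho(x)\le\sqrt2\,m$ and contributes at most $m/(2\rho(x))$. Summing over the cells within $Cm$ of the two corners,

$$I\le C\sum_{x:\,r(x)\le Cm}\Big(1+\frac m{r(x)}\Big)\le Cm^2.$$

The right side of (B3) is therefore at most $e^{Cm^2(\ln2L)^2}$. Equation (B1) gives the second bound in (7). $\square$
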